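\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Ekt}{\mathbb{E}(\kappa,\tau)}
\newcommand{\lig}{\mathfrak{g}}
\newcommand{\lik}{\mathfrak{k}}
\newcommand{\lm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\nablab}{\overline{\nabla}}

\title{Spinorial characterizations of submanifolds of homogeneous manifolds, and a converse}
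\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize isometric immersions of any dimension and codimension into any simply connected Riemannian homogeneous manifold $G/K$ by a Dirac equation for a unit spinor, coupled to a curvature equation for a $K$-connection. For surfaces nothing else is required. In higher dimension one scalar inequality is added, and it cannot be omitted in general. Conversely, if all the submanifolds of one dimension $2\le p<n$ of a complete simply connected $n$-manifold carry solutions of some system of this type, then the manifold is homogeneous and the system is one of ours. In particular, a Dirac equation without auxiliary data characterizes surfaces exactly when the ambient space is a metric Lie group. No such equation exists for $\Ss^2\times\R$.
\end{abstract}
{\it keywords:} Dirac Operator, Generalized Killing Spinors, Isometric Immersions, Homogeneous Manifolds.\\\\
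\noindent{\it subjclass:} 53C27, 53C30, 53C40.

\section{Introduction}

By a theorem of Friedrich \cite{Fr}, a simply connected surface can be isometrically immersed into $\R^3$ with mean curvature $H$ if and only if it carries a unit spinor field with $D\varphi=H\varphi$. Morel \cite{Mo} treated $\Ss^3$ and $\HH^3$, and Roth \cite{Ro} the homogeneous $3$-manifolds $\Ekt$. In Roth's theorems the spinor is accompanied by a vector field $T$ and a function $f$, which must satisfy differential equations of their own.

Two kinds of sharper or more general results are known. In dimension three, Nakad and Roth \cite{NR} replaced $(T,f)$ by a $\Spin^c$ connection with prescribed curvature. For the Thurston geometries $Nil_3$, $\widetilde{SL}_2$ and $Sol_3$, Berdinsky and Taimanov \cite{BT} had earlier obtained nonlinear Dirac equations in conformal coordinates. In arbitrary dimension and codimension, there are spinorial representations in space forms \cite{BLR}, in metric Lie groups \cite{BRZ}, in quotients of complex semisimple groups by their compact real forms \cite{Ba}, and in products of space forms \cite{BBLR}. These rest on a Killing type equation in which the whole second fundamental form is prescribed. In \cite{BRZ,Ba}, compatibility conditions which generalize those on $(T,f)$ are assumed as well. The case of other homogeneous spaces is raised as a question in \cite{Ba}. For the different problem of detecting Euclidean hypersurfaces with untwisted spinors, see \cite{FL}.

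In this paper we determine all the ambient spaces for which a characterization by a Dirac equation exists, together with all the possible equations, in the sense of Definition \ref{system}. We first treat every simply connected homogeneous manifold $G/K$, in every dimension and codimension (Theorem \ref{thm1}). Only the metric, the normal bundle and the mean curvature are prescribed. The unknowns are a unit spinor and a $K$-connection, and the connection disappears when the ambient space is a Lie group.

Our main result is the converse (Theorem \ref{thm2}), of which we know no earlier version, even in dimension three: there are no other ambient spaces and no other equations. It settles how far the auxiliary data of \cite{Ro} can be removed. They can be removed for $\HH^2\times\R$ and for $\tau\neq0$, but not for $\Ss^2\times\R$, whatever potential is put in the Dirac equation (Corollary \ref{corE} and Theorem \ref{thm3}).

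The use of spinors with values in the spin group comes from \cite{BLR}, and the coupling with a curvature equation extends that of \cite{NR}. The integration step in Theorem \ref{thm1} is Cartan's method of moving frames (compare \cite{PT}). The proof of Theorem \ref{thm2} tests the equation on rapidly oscillating submanifolds, in the spirit of Nash's corrugations, and extracts from the limit a connection of Ambrose--Singer type \cite{AS}.

\section{Preliminaries}

All manifolds are connected and all objects are smooth. We write $n=p+q$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We denote by $\Gr$ the Grassmannian of oriented $p$-planes of $\R^n$, so that $T_\Pi\Gr=\Hom(\Pi,\Pi^\perp)$.

\subsection{The Clifford contraction}

Let $\Cl_n\simeq\Lambda\R^n$ be the real Clifford algebra, with $v\cdot v=-|v|^2$ and its standard scalar product. Let $(\varepsilon_j)$ be the canonical basis of $\R^n$. For $w\in\so(n)$ we set $\widehat w=\frac14\sum_j\varepsilon_j\cdot w(\varepsilon_j)\in\Lambda^2\R^n$, so that $[\widehat w,v]=w(v)$.

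Let $\Pi\in\Gr$ have an orthonormal basis $(a_i)$. For $\sigma\in\Hom(\Pi,\so(n))$, define
$$\mu(\sigma)=\sum_i a_i\cdot\widehat{\sigma}(a_i).$$
If $\beta:\Pi\times\Pi\to\Pi^\perp$ is bilinear, let $\sigma_\beta(a)\in\so(n)$ be the map which exchanges $\Pi$ and $\Pi^\perp$ and equals $\beta(a,\cdot)$ on $\Pi$. For symmetric $\beta$ we have
\begin{equation}\label{sigmabeta}
\widehat{\sigma}_\beta(a)=\frac12\sum_ja_j\cdot\beta(a,a_j),\qquad \mu(\sigma_\beta)=-\frac12\tr\beta .
\end{equation}
Finally, let $\mathcal C(\Pi)$ be the space of those $C\in\Hom(\Pi,\so(\Pi))$ whose components $C_{ijl}=\langle C(a_i)a_j,a_l\rangle$ satisfy
$$\sum_iC_{iil}=0,\qquad C_{ijl}+C_{jli}+C_{lij}=0 .$$
It is well known that the Dirac operator does not see these traceless cyclic tensors (see for instance \cite{GGO}).

\begin{lem}\label{kernel}
The kernel of $\mu$ consists of the sums $\sigma_\beta+C$, with $\beta$ symmetric and trace-free and $C\in\mathcal C(\Pi)$. If $p\le2$, then $\mathcal C(\Pi)=0$.
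\end{lem}
\begin{proof}
We have $\mu(\sigma)=-\frac12\sum\sigma(a_i)a_i+\sum a_i\wedge\widehat\sigma(a_i)$. Write $\sigma=C+\sigma_\beta+\sigma'$, where $C$ has values in $\so(\Pi)$ and $\sigma'$ in $\so(\Pi^\perp)$. The images of the three terms lie in the independent spaces
$$\Pi\oplus\Lambda^3\Pi,\qquad \Pi^\perp\oplus(\Lambda^2\Pi\otimes\Pi^\perp),\qquad\Pi\otimes\Lambda^2\Pi^\perp .$$
They vanish exactly when $C\in\mathcal C(\Pi)$, when $\beta$ is trace-free and symmetric, and when $\sigma'=0$, respectively. If $p=2$, then $C(a)=\langle v,a\rangle J$ for some $v\in\Pi$, where $J$ is the rotation by $\pi/2$, and the trace condition is $Jv=0$. The case $p=1$ is trivial.
\end{proof}

\subsection{Twisted spinor bundles}\label{twisted}

Let $M$ be an oriented Riemannian $p$-manifold, and $E\to M$ an oriented Euclidean bundle of rank $q$ with a metric connection. We endow $W=TM\oplus E$ with the sum connection $\nabla^W$, and $(e_i)$ denotes a local orthonormal frame of $TM$.

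Let $K\subset\SO(n)$ be a closed connected subgroup, with Lie algebra $\lik$ and preimage $\widetilde K\subset\Spin(n)$. A {\it $\Spin^K$ structure} is a principal $K$-bundle $P\to M$ together with a lift of $\SO(W)\times_MP$ to the double cover $(\Spin(n)\times\widetilde K)/\pm(1,1)$ of $\SO(n)\times K$. This group acts on $\Cl_n$ by $[g,h]x=gxh^{-1}$. The associated bundle $\Sigma$ is the spinor bundle, and $\Cl(W)$ acts on it on the left. A {\it unit spinor} is a section of the subbundle with fibre $\Spin(n)\subset\Cl_n$. A connection $A$ on $P$, with curvature $\Omega_A$, defines together with $\nabla^W$ a connection $\nabla$ on $\Sigma$ and a Dirac operator $D=\sum_ie_i\cdot\nabla_{e_i}$. For $K=\{1\}$ this is the setting of \cite{BLR,BRZ}. For $K=\SO(2)\subset\SO(3)$ the group is $\Spin^c(3)$.

A unit spinor $\varphi$ gives an orientation preserving isometry
$$u_\varphi:P\times_K\R^n\longrightarrow W,\qquad v\longmapsto\varphi\, v\,\varphi^{-1}.$$
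Conversely, every such isometry comes from a $\Spin^K$ structure with a unit spinor, unique up to isomorphism. Indeed, the action on $\Spin(n)$ is transitive, and the stabilizer of $1$ projects isomorphically onto the diagonal copy of $K$ in $\SO(n)\times K$.

Once $\varphi$ is given, we identify the two bundles by $u_\varphi$. Then $A$ is a metric connection $\nabla^A$ on $W$, and $K$-invariant tensors on $\R^n$ become tensors on $W$ which depend algebraically on $\varphi$. We denote by $\theta$ the inclusion $TM\to W$, seen as an $\R^n$-valued $1$-form on $P$. Computing in a frame in which $\varphi=1$, we get
\begin{equation}\label{eta}
\nabla_X\varphi=\widehat\eta(X)\cdot\varphi,\qquad\text{where }\eta=\nabla^W-\nabla^A .
\end{equation}

\subsection{Homogeneous manifolds}

Let $N$ be a simply connected Riemannian $n$-manifold. A {\it presentation} $N=G/K$ consists of a closed connected transitive group $G$ of isometries with isotropy group $K$, a $K$-invariant decomposition $\lig=\lik\oplus\lm$, and an isometry $\lm\simeq\R^n$. Thus $K$ is a closed connected subgroup of $\SO(n)$, and $G\to N$ is a bundle of direct orthonormal frames. The $\lik$-part of the Maurer--Cartan form of $G$ is the canonical connection $\nabla^c$, and its $\lm$-part is the solder form. The Levi-Civita connection is $\nabla^N=\nabla^c+\Gamma$, where $\Gamma:\R^n\to\so(n)$ is the unique linear map such that
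\begin{equation}\label{Gamma}
\Gamma(a)b-\Gamma(b)a=[a,b]_{\lm}.
\end{equation}
The map $\Gamma$ is $K$-equivariant. We refer to \cite[Chapter X]{KN} for these facts.

\section{Special spinor fields on the submanifolds of $G/K$}

\subsection{Dirac systems}

\begin{defn}\label{system}
A Dirac system is a triple $(K,V,\Phi)$. Here $K\subset\SO(n)$ is a closed connected subgroup, $V:\Gr\to\Cl_n$ is a smooth $K$-equivariant map, and $\Phi$ is a smooth $K$-equivariant family of linear maps $\Phi_\Pi:\Lambda^2\Pi\to\lik$, $\Pi\in\Gr$. Given a section $H$ of $E$, a solution on $(M,E,H)$ is a $\Spin^K$ structure with a connection $A$ and a unit spinor $\varphi$ such that, for $\Pi=\theta(TM)$,
\begin{equation}\label{DS}
D\varphi=\Big(\frac p2H+V(\Pi)\Big)\cdot\varphi,\qquad \Omega_A(X,Y)=\Phi_\Pi(\theta X,\theta Y).
\end{equation}
\end{defn}

Since $\Gr=\Spin(p)\cdot\Spin(q)\backslash\Spin(n)$, the term $V(\Pi)\cdot\varphi$ is the most general smooth function of the value of $\varphi$ which does not depend on the choice of frames. If $K=\{1\}$, there is no connection and no second equation, and we speak of a {\it Dirac equation without auxiliary data}.

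The {\it Dirac system of a presentation} $N=G/K$ is defined by
\begin{equation}\label{standard}
V(\Pi)=\mu(\Gamma_{|\Pi}),\qquad\Phi_\Pi(a,b)=-[a,b]_{\lik}.
\end{equation}

\subsection{Restriction to a submanifold}\label{restriction}

By an {\it isometric immersion with normal bundle $E$} we mean an isometric immersion $F:M\to N$ together with a parallel isometry from $E$ onto its normal bundle, such that the resulting isomorphism $W\simeq F^*TN$ preserves the orientations. If $B$ is the second fundamental form, then $\nabla^N=\nabla^W+\sigma_B$, and $H=\frac1p\tr B$ is the mean curvature vector.

Let $N=G/K$. Take $P=F^*G$, and let $A$ be the pull-back of the canonical connection. By Section \ref{twisted}, the isomorphism $P\times_K\R^n=F^*TN\simeq W$ defines a unit spinor $\varphi$. Here $\eta=\Gamma-\sigma_B$, so (\ref{sigmabeta}) and (\ref{eta}) give
\begin{equation}\label{killing}
\nabla_X\varphi=\widehat\Gamma(X)\cdot\varphi-\frac12\sum_je_j\cdot B(X,e_j)\cdot\varphi .
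\end{equation}
The $\lik$-part of the Maurer--Cartan equation gives
\begin{equation}\label{curv}
\Omega_A(X,Y)=-[\theta X,\theta Y]_{\lik}.
\end{equation}

\begin{defn}
A unit spinor which solves (\ref{killing}) for some symmetric $B:TM\times TM\to E$ is called a generalized Killing spinor.
\end{defn}

Now let $(A,\varphi)$ be an arbitrary pair on $(M,E)$, and put $\widetilde\nabla_X\varphi=\nabla_X\varphi-\widehat\Gamma(X)\cdot\varphi$. The {\it energy-momentum tensor} $B_\varphi:TM\times TM\to E$ is defined by
$$\langle B_\varphi(X,Y),\nu\rangle=-\langle\widetilde\nabla_X\varphi,Y\cdot\nu\cdot\varphi\rangle-\langle\widetilde\nabla_Y\varphi,X\cdot\nu\cdot\varphi\rangle,\qquad\nu\in E.$$
We also use the connection $\nablab=\nabla^A+\Gamma$ on $W$, its curvature $\overline R$, and the function $s_\varphi=\sum_{i,j}\langle\overline R(e_i,e_j)e_j,e_i\rangle$.

\section{Isometric immersions into $G/K$}

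\subsection{The results}

\begin{thm}\label{thm1}
Let $N=G/K$ be a presentation of a simply connected homogeneous manifold of dimension $n=p+q$. Let $M^p$ be simply connected, $E$ as in Section \ref{twisted}, and $H$ a section of $E$. The following data are equivalent:
\begin{enumerate}[i)]
\item an isometric immersion $F:M\to N$ with normal bundle $E$ and mean curvature vector $H$, up to the action of $G$;
\item a solution $(A,\varphi)$ of (\ref{killing}) and (\ref{curv}), with $B$ symmetric and $\tr B=pH$, up to isomorphism;
\item a solution $(A,\varphi)$ of (\ref{curv}) and of the Dirac equation
\begin{equation}\label{dirac}
D\varphi=\frac p2H\cdot\varphi+\sum_ie_i\cdot\widehat\Gamma(e_i)\cdot\varphi,
\end{equation}
up to isomorphism, which, if $p\ge3$, also satisfies
\begin{equation}\label{scal}
\Scal_M\ge p^2|H|^2-|B_\varphi|^2+s_\varphi .
\end{equation}
\end{enumerate}
The second fundamental form of $F$ is $B=B_\varphi$.
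\end{thm}

For the spaces of \cite{Ro} other than $\Ss^2\times\R$, we can take $K=\{1\}$ and use ordinary spinors. In the next statement, $D_0$ and $\bullet$ are the intrinsic Dirac operator and Clifford multiplication of the surface, and $\overline\varphi=\varphi^+-\varphi^-$. Equations of this form were found in \cite{BT} for $Nil_3$ and $\widetilde{SL}_2$.

\begin{cor}\label{corE}
Let $M$ be a simply connected oriented surface and $H$ a function on $M$. If $\tau\ne0$, then $M$ has an isometric immersion into $\Ekt$ with mean curvature $H$ if and only if it carries a spinor field of norm one with
$$D_0\varphi=H\varphi-i\frac{\kappa}{4\tau}\,\overline\varphi-i\Big(\tau-\frac\kappa{4\tau}\Big)\big(|\varphi^+|^2-|\varphi^-|^2\big)\varphi .$$
The same holds for $\HH^2(\kappa)\times\R$ with the equation $D_0\varphi=H\varphi+\frac i2\sqrt{-\kappa}\;\zeta_\varphi\bullet\varphi$, where $\zeta_\varphi$ is the tangential part of $\varphi\,\varepsilon_2\,\varphi^{-1}$.
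\end{cor}

\subsection{The Dirac equation and the Gauss equation}

\begin{prop}\label{defect}
A pair $(A,\varphi)$ satisfies (\ref{dirac}) if and only if
\begin{equation}\label{decomp}
\nablab=\nabla^W+\sigma_B-C,
\end{equation}
where $B$ is symmetric, $\tr B=pH$, and $C$ is a section of $\mathcal C(TM)$. In this case $B=B_\varphi$ and
\begin{equation}\label{gauss}
\Scal_M=p^2|H|^2-|B_\varphi|^2+s_\varphi-\frac12\sum_{i,j,l}C_{ijl}^2 .
\end{equation}
\end{prop}
\begin{proof}
By (\ref{eta}), equation (\ref{dirac}) reads $\mu(\nabla^W-\nablab)=\frac p2H$. By (\ref{sigmabeta}), the right-hand side is $\mu(-\sigma_{\beta})$ for $\beta=\langle\cdot,\cdot\rangle H$. So Lemma \ref{kernel} gives the first assertion. Then $\widetilde\nabla_X\varphi=(\widehat C(X)-\widehat\sigma_B(X))\cdot\varphi$, whence $B_\varphi=B$.

We now compute $s_\varphi$ from (\ref{decomp}). The derivative of $\sigma_B$ and the brackets of $\sigma_B$ with $C$ exchange $TM$ and $E$, so they do not contribute. Neither does the derivative of $C$, since $C$ is trace-free. What remains is
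$$s_\varphi=\Scal_M-p^2|H|^2+|B|^2+\sum C_{ijl}C_{jil}.$$
Multiplying the cyclic identity by $C_{ijl}$ and summing, we find $\sum C_{ijl}C_{jli}=-\frac12\sum C_{ijl}^2$. As $C_{jil}=-C_{jli}$, this proves (\ref{gauss}).
\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{corE}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Equation (\ref{killing}) is (\ref{decomp}) with $C=0$. The tensor $C$ vanishes automatically if $p\le2$, and by (\ref{gauss}) it vanishes if and only if (\ref{scal}) holds. So $ii)$ and $iii)$ describe the same pairs. Section \ref{restriction} associates such a pair with every immersion, and immersions which differ by an element of $G$ give isomorphic pairs.

Conversely, let $(A,\varphi)$ be as in $ii)$, and consider the $\lig$-valued form $A+\theta$ on $P$. It defines a connection on $P\times_KG$, whose curvature has the components
$$\Omega_A(X,Y)+[\theta X,\theta Y]_{\lik}\qquad\text{and}\qquad d_A\theta(X,Y)+[\theta X,\theta Y]_{\lm}.$$
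The first one vanishes by (\ref{curv}). By (\ref{Gamma}), the second one is $\nablab_XY-\nablab_YX-[X,Y]=B(X,Y)-B(Y,X)=0$. Since $M$ is simply connected, there is a $K$-equivariant map $P\to G$ which pulls the Maurer--Cartan form back to $A+\theta$, and it is unique up to a left translation. It covers a map $F:M\to N$ and induces an orientation preserving isometry $W\simeq F^*TN$. This isometry restricts to $dF$ on $TM$ and carries $\nablab=\nabla^W+\sigma_B$ to $\nabla^N$. Hence $F$ is an isometric immersion with normal bundle $E$ and second fundamental form $B$. The two constructions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
Let $E=\R\nu$ and $K=\{1\}$. The relation $\varepsilon_1\varepsilon_2=\varepsilon_3$ identifies both the even and the odd part of $\Cl_3$ with the quaternions. The even part of $\Sigma$ is the intrinsic spinor bundle, with $X\bullet\varphi=X\cdot\nu\cdot\varphi$ and with $i$ acting as right multiplication by $-\varepsilon_3$. Unit spinors are then the spinors of norm one, $D_0=-\nu\cdot D$, and $\nu\cdot\varphi=-i\overline\varphi$. Write $\xi=u_\varphi(\varepsilon_3)=T+f\nu$ with $T$ tangent. Then $\xi\cdot\varphi=-i\varphi$, and so $f=\langle\xi\cdot\varphi,\nu\cdot\varphi\rangle=|\varphi^+|^2-|\varphi^-|^2$.

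For $\tau\neq0$, $\Ekt$ is the metric Lie group with $[\varepsilon_1,\varepsilon_2]=2\tau\varepsilon_3$, $[\varepsilon_2,\varepsilon_3]=\frac\kappa{2\tau}\varepsilon_1$ and $[\varepsilon_3,\varepsilon_1]=\frac\kappa{2\tau}\varepsilon_2$. By (\ref{Gamma}), $\widehat\Gamma(X)=\frac\tau2X-\frac\alpha2\langle X,\xi\rangle\xi$ with $\alpha=2\tau-\frac\kappa{2\tau}$. Since $\nu\cdot T\cdot\xi=f\xi-\nu$, equation (\ref{dirac}) becomes
$$D_0\varphi=H\varphi+\Big(\tau-\frac\alpha2\Big)\nu\cdot\varphi+\frac\alpha2f\,\xi\cdot\varphi,$$
which is the first equation. For $\HH^2(\kappa)\times\R$, the only nonzero bracket is $[\varepsilon_1,\varepsilon_2]=\sqrt{-\kappa}\,\varepsilon_2$. So $\widehat\Gamma(X)=-\frac12\sqrt{-\kappa}\,\langle X,\zeta_\varphi\rangle\xi$, which gives the second equation.
\end{proof}

\section{Ambient spaces with a spinorial characterization}

\subsection{The results}

In the next theorem no symmetry of $N$ is assumed, and only one half of a characterization is required.

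\begin{thm}\label{thm2}
Let $N$ be a complete, simply connected, oriented Riemannian $n$-manifold. Let $2\le p\le n-1$, and let $(K,V,\Phi)$ be a Dirac system. The following statements are equivalent:
\begin{enumerate}[i)]
\item every oriented $p$-dimensional ball immersed in $N$, with its induced metric, normal bundle and mean curvature vector, carries a solution of (\ref{DS});
\item $N$ is homogeneous, and $(K,V,\Phi)$ is the Dirac system (\ref{standard}) of a presentation $N=G/K$.
\end{enumerate}
\end{thm}

We say that a Dirac system {\it characterizes} the $p$-dimensional submanifolds of $N$ if, for simply connected $M$, it has a solution on $(M,E,H)$ exactly when $M$ has an isometric immersion into $N$ with normal bundle $E$ and mean curvature vector $H$.

\begin{thm}\label{thm3}
Let $N$ be complete and simply connected, of dimension $n\ge3$.
\begin{enumerate}[i)]
\item The surfaces of $N$ are characterized by a Dirac equation without auxiliary data if and only if $N$ is isometric to a Lie group with a left invariant metric.
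\item Among the simply connected homogeneous $3$-manifolds, the products $\Ss^2(\kappa)\times\R$ are the only ones for which there is no such equation.
\item For $3\le p<n$, no Dirac equation without auxiliary data characterizes the $p$-dimensional submanifolds of $\R^n$. In particular, (\ref{scal}) cannot be removed from Theorem \ref{thm1} for any such $p$ and $n$.
\end{enumerate}
\end{thm}

In Sections \ref{s52} to \ref{s54} we assume statement $i)$ of Theorem \ref{thm2}.

\subsection{Structure equations}\label{s52}

Let $\BB$ be the unit ball of $\R^p$ and $F:\BB\to N$ an immersion. After trivializing $P$, a pair $(A,\varphi)$ amounts to a $\lik$-valued $1$-form $A$ and a field of direct orthonormal frames $U=u_\varphi:\R^n\to T_FN$. Then $\theta=U^{-1}dF$, and we define an $\so(n)$-valued $1$-form $\omega$ by
$$\nabla^NU=U(A+\omega).$$
We use $U$ to identify the tangent and normal spaces with $\Pi$ and $\Pi^\perp$, and we write $R_U$ for the curvature tensor of $N$ read in the frame $U$. Since $\omega=\eta+\sigma_B$, the system (\ref{DS}) becomes
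\begin{equation}\label{S1}
\mu(\omega)=V(\Pi),\qquad\Omega_A=\Phi_\Pi .
\end{equation}
With covariant derivatives taken with respect to $A$ and the induced metric, we also have
\begin{gather}
(\nabla_X\theta)(Y)=B(X,Y)-\omega(X)\theta Y,\qquad\nabla_X\Pi=B(X,\cdot)-\omega(X)^\perp,\label{S2}\\
R_U(\theta X,\theta Y)=\Omega_A(X,Y)+d_A\omega(X,Y)+[\omega(X),\omega(Y)],\label{S3}
\end{gather}
where $\omega(X)^\perp$ is the component of $\omega(X)$ in $\Hom(\Pi,\Pi^\perp)$.

For $\sigma\in\Hom(\Pi,\so(n))$ and $\beta\in S^2\Pi^*\otimes\Pi^\perp$, we put
$$\Psi_\Pi(\sigma,\beta)=\sum_{i,j}a_j\cdot\beta(a_j,a_i)\cdot\widehat\sigma(a_i)-\sum_ja_j\cdot dV_\Pi\big(\beta(a_j,\cdot)\big).$$
This expression is affine in $\sigma$ and linear in $\beta$.

\begin{lem}
Every solution satisfies
\begin{equation}\label{S4}
\widehat{\delta_A\omega}+\Psi_\Pi(\omega,B)=\mathcal Q(U,\Pi,\omega),
\end{equation}
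where $\delta_A\omega=-\sum(\nabla_{e_i}\omega)(e_i)$, and $\mathcal Q$ is a polynomial of degree at most two in $\omega$ whose coefficients are fixed smooth functions of $(U,\Pi)\in\SO(N)\times\Gr$.
\end{lem}
\begin{proof}
Let $a_i=\theta e_i$ and $\omega_i=\omega(e_i)$. Differentiate the first equation of (\ref{S1}) along $e_j$. By (\ref{S2}) and the equivariance of $V$,
$$\sum_i\big(B(e_j,e_i)-\omega_ja_i\big)\cdot\widehat\omega_i+\sum_ia_i\cdot(\nabla_{e_j}\widehat\omega)(e_i)=dV_\Pi\big(B(e_j,\cdot)-\omega_j^\perp\big).$$
Multiply on the left by $a_j$ and sum over $j$. The terms containing $B$ give $\Psi_\Pi(\omega,B)$. The terms containing $\nabla\omega$ give
$$\widehat{\delta_A\omega}+\sum_{j<i}a_j\cdot a_i\cdot\widehat{d_A\omega}(e_j,e_i),$$
and we eliminate $d_A\omega$ by (\ref{S3}) and (\ref{S1}).
\end{proof}

Let $\pi:\Cl_n\to\Cl_n$ be the orthogonal projection with kernel $\Lambda^2\R^n$. It removes from (\ref{S4}) the only term which contains a derivative of $\omega$.

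\begin{lem}\label{unique}
There is a smooth $K$-equivariant family $\Gamma_\Pi\in\Hom(\Pi,\so(n))$, $\Pi\in\Gr$, with the following property. If $\mu(\sigma)=V(\Pi)$ and $\pi\Psi_\Pi(\sigma,\beta)=0$ for all $\beta$, then $\sigma=\Gamma_\Pi$.
\end{lem}
\begin{proof}
The map $\sigma\mapsto\big(\mu(\sigma)-V(\Pi),\pi\Psi_\Pi(\sigma,\cdot)\big)$ is a smooth $K$-equivariant affine map between Euclidean bundles over $\Gr$. It suffices to show that its linear part is injective, for then we can let $\Gamma_\Pi$ be the unique point at which its norm is smallest.

Let $\sigma$ be in the kernel of the linear part. By Lemma \ref{kernel}, $\sigma=\sigma_{\beta_0}+C$ with $\beta_0$ symmetric and $C\in\mathcal C(\Pi)$. Take $\beta=\langle a,\cdot\rangle\langle a,\cdot\rangle\nu$ with $a\in\Pi$ and $\nu\in\Pi^\perp$. We obtain $a\cdot\nu\cdot\widehat\sigma(a)\in\Lambda^2\R^n$. The component of degree $0$ gives $\langle\beta_0(a,a),\nu\rangle=0$, so $\beta_0=0$. Since $\Pi^\perp\ne0$, the component of degree $4$ then gives $a\wedge\widehat C(a)=0$ for all $a\in\Pi$. By polarization,
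$$a\wedge\widehat C(a_i)+a_i\wedge\widehat C(a)=0 .$$
Contract with $a_i$ and sum over $i$. As $C$ is trace-free, the result is $\widehat C(a)+(p-2)\widehat C(a)=0$. Since $p\ge2$, we get $C=0$.
\end{proof}

\subsection{From the Dirac equation to a Killing type equation}

We call a solution {\it adapted} if $\omega=\Gamma_\Pi$ at every point.

\begin{prop}\label{adapted}
For every immersion $F:\overline\BB\to N$ there is an adapted solution on $\BB$.
\end{prop}
\begin{proof}
{\it Step 1: oscillating immersions.} Choose a $\mathbb Z^p$-periodic map $\chi:\R^p\to\R^n$ whose Hessians $\chi''(y)$, $y\in\R^p$, span $S^2(\R^p)^*\otimes\R^n$, and such that $\chi''(0)=0$. Let $\mathcal E$ be a direct orthonormal frame along $F$, and set
$$F_k(x)=\exp_{F(x)}\big(k^{-2}\mathcal E(x)\chi(kx)\big).$$
The maps $F_k$ converge to $F$ in $C^1$ and are bounded in $C^2$. In particular, they are immersions for large $k$. Parallel transport of $\mathcal E$ along the geodesics in this formula gives frames $\mathcal E_k$ along $F_k$, which converge to $\mathcal E$ in $C^1$. So the forms $\lambda_k$ defined by $\nabla^N\mathcal E_k=\mathcal E_k\lambda_k$ converge uniformly. In these frames the second fundamental forms satisfy, uniformly,
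\begin{equation}\label{Bk}
B_k(x)=B(x)+\big(\mathcal E(x)\chi''(kx)\big)^\perp+o(1).
\end{equation}

By hypothesis, $F_k$ carries a solution $(A_k,U_k)$. We trivialize $P$ by parallel transport along the rays from $0$. In this gauge
\begin{equation}\label{radial}
(A_k)_x(v)=\int_0^1t\,(\Omega_{A_k})_{tx}(x,v)\,dt,\qquad\Omega_{A_k}=\Phi_{\Pi_k}(\theta_k\cdot,\theta_k\cdot).
\end{equation}
Since $\Gr$ is compact, the forms $A_k$ are uniformly bounded.

{\it Step 2: compactness.} We use the interior $L^r$ estimate for first order operators with injective symbol. Its constant is uniform when the operators are uniformly elliptic, with leading coefficients bounded in $C^1$ and bounded lower order coefficients.

Lift $\mathcal E_k^{-1}U_k$ to $\psi_k:\BB\to\Spin(n)$. Then
\begin{equation}\label{dpsi}
d\psi_k+\widehat\lambda_k\psi_k-\psi_k\widehat A_k=\psi_k\widehat\omega_k .
\end{equation}
With $\vartheta_k=\mathcal E_k^{-1}dF_k$, and $(e_i)$ orthonormal for the metric induced by $F_k$, the first equation of (\ref{S1}) reads
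$$\sum_i\vartheta_k(e_i)\cdot\big(d\psi_k+\widehat\lambda_k\psi_k-\psi_k\widehat A_k\big)(e_i)=\psi_kV(\Pi_k).$$
So $\sum_i\vartheta_k(e_i)\cdot d\psi_k(e_i)$ is uniformly bounded. Hence $\psi_k$ is bounded in $W^{1,r}_{loc}$ for every $r<\infty$, and by (\ref{dpsi}) $\omega_k$ is bounded in $L^r_{loc}$ for every $r<\infty$. As $A_k$ and $B_k$ are bounded, (\ref{S3}) and (\ref{S4}) now show that $d\omega_k$ and $\delta\omega_k$ are bounded in every $L^r_{loc}$, where $\delta$ is the codifferential of the metric induced by $F_k$. Thus $\omega_k$ is bounded in every $W^{1,r}_{loc}$.

Taking $r>p$ and passing to a subsequence, we may assume that $\psi_k$ and $\omega_k$ converge locally uniformly. Then so does $A_k$, by (\ref{radial}), and so does $d\psi_k$, by (\ref{dpsi}). The limits $U,A,\omega$ satisfy (\ref{radial}), (\ref{dpsi}) and $\mu(\omega)=V(\Pi)$ for the immersion $F$, and $U$ is of class $C^1$.

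{\it Step 3: the limit is adapted.} Fix $x\in\BB$ and $y\in\R^p$, and choose $x_k\to x$ with $kx_k-y\in\mathbb Z^p$. Apply $\pi$ to (\ref{S4}) for $F_k$ at the point $x_k$, and let $k\to\infty$. By (\ref{Bk}) we get, at $x$,
$$\pi\Psi_\Pi(\omega,B+\beta_y)=\pi\mathcal Q(U,\Pi,\omega),\qquad\text{where }\beta_y=\big(\mathcal E(x)\chi''(y)\big)^\perp .$$
Subtracting the same identity for $y=0$ gives $\pi\Psi_\Pi(\omega,\beta_y)=0$. The $\beta_y$ span $S^2\Pi^*\otimes\Pi^\perp$, so $\omega=\Gamma_\Pi$ by Lemma \ref{unique}.

Finally, if $U$ is of class $C^l$, then so is $\omega=\Gamma_\Pi$, and so is $A$ by (\ref{radial}). Hence $U$ is of class $C^{l+1}$ by (\ref{dpsi}). Therefore $(A,U)$ is smooth. The equation $\Omega_A=\Phi_\Pi$ passes to the limit in the sense of distributions, so $(A,U)$ is an adapted solution.
\end{proof}

\subsection{Independence of the tangent plane}\label{s54}

We apply Proposition \ref{adapted} to thin balls which follow a given curve and realize many $2$-jets on the way.

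\begin{lem}\label{flex}
Let $c:[0,1]\to N$ be piecewise smooth. For $m\ge1$, let $t_m\in(0,1)$ be distinct, let $\Pi_m\subset T_{c(t_m)}N$ be an oriented $p$-plane, and let $\beta_m\in S^2\Pi_m^*\otimes\Pi_m^\perp$. There are immersions $F_k:\overline\BB\to N$ and arcs $\gamma_k:[0,1]\to\BB$ such that $c_k=F_k\circ\gamma_k$ converges to $c$ in $W^{1,1}$ and, for $m\le k$, the immersion $F_k$ has at $\gamma_k(t_m)$ the value $c(t_m)$, the tangent plane $\Pi_m$ and the second fundamental form $\beta_m$.
\end{lem}
\begin{proof}
Choose small oriented submanifolds $S_m$ through $c(t_m)$ with the prescribed $2$-jets. Smooth the corners of $c$, and modify it on short intervals, keeping the speed bounded, so that near each $t_m$, $m\le k$, it is a regular arc of $S_m$ with the value $c(t_m)$ at $t_m$. As $n\geq2$, a $C^1$-small perturbation away from these times makes the curve regular. This gives $c_k$, as close to $c$ in $W^{1,1}$ as we wish.

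Near each $t_m$, the bundle $TS_m$ defines an oriented subbundle of rank $p-1$ of the normal bundle of $c_k$. These subbundles extend along the whole curve, because the Grassmannian of oriented $(p-1)$-planes of $\R^{n-1}$ is connected. The exponential map thickens $c_k$ along the extended subbundle to a map defined near $[0,1]\times\{0\}\subset\R\times\R^{p-1}$. Near each $t_m$ we glue it, by a cut-off function, to a parametrization of $S_m$ with the same $1$-jet along the axis. The result is an immersion near the axis, and we restrict it to a thin closed ellipsoid which contains $[0,1]\times\{0\}$ in its interior.
\end{proof}

\begin{prop}\label{tensor}
There are $K$-equivariant linear maps $\Gamma:\R^n\to\so(n)$ and $\Phi:\Lambda^2\R^n\to\lik$ such that, for every $\Pi\in\Gr$,
$$\Gamma_\Pi=\Gamma_{|\Pi},\qquad V(\Pi)=\mu(\Gamma_{|\Pi}),\qquad\Phi_\Pi=\Phi_{|\Lambda^2\Pi}.$$
Moreover, every adapted solution satisfies $R_U(a,b)=R^0(a,b)$ for $a,b\in\Pi$, where
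$$R^0(a,b)=\Phi(a,b)+[\Gamma(a),\Gamma(b)]-\Gamma\big(\Gamma(a)b-\Gamma(b)a\big).$$
\end{prop}
\begin{proof}
Extending $\Gamma_\Pi$ by zero on $\Pi^\perp$, we get a map $\Gamma^0:\Gr\to\Hom(\R^n,\so(n))$. For an adapted solution we have $\omega=\Gamma^0(\Pi)\theta$, and (\ref{S1})--(\ref{S3}) give
\begin{equation}\label{LZ}
R_U(a,b)=L_\Pi(B)(a,b)+Z_\Pi(a,b),\qquad a,b\in\Pi .
\end{equation}
Here
$$L_\Pi(\beta)(a,b)=d\Gamma^0_\Pi\big(\beta(a,\cdot)\big)b-d\Gamma^0_\Pi\big(\beta(b,\cdot)\big)a,$$
and $Z_\Pi$ depends only on $\Pi$. Both are smooth and $K$-equivariant.

Fix $o\in N$. Apply Lemma \ref{flex} to the constant curve $o$ and to a sequence $(\Pi_m,\beta_m)$ which is dense among all such pairs at $o$. Let $(A_k,U_k)$ be adapted solutions for the resulting immersions. After a gauge transformation along $\gamma_k$ we have $A_k(\gamma_k')=0$, and then $|\nabla^N_tU_k|\le\mathrm{const}\,|c_k'|$ along $\gamma_k$. The lengths of the $c_k$ tend to zero, so a subsequence of $U_k\circ\gamma_k$ converges uniformly to one frame $u$ at $o$. Evaluate (\ref{LZ}) and (\ref{S1}) at $\gamma_k(t_m)$ and let $k\to\infty$. By density, for {\it every} $\Pi\in\Gr$ and {\it every} $\beta$,
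$$R_u=L_\Pi(\beta)+Z_\Pi\ \text{ on }\Lambda^2\Pi,\qquad\mu(\Gamma_\Pi)=V(\Pi).$$
Since $L_\Pi$ is linear in $\beta$, it follows that $L=0$.

For an oriented $p$-dimensional submanifold $S$ of the Euclidean space $\R^n$, with second fundamental form $B_S$, the exterior derivative of the $1$-form $\Gamma_{TS}$ is $L_{TS}(B_S)$. So this form is always closed. Choose orthonormal coordinates $(x,y)\in\R^p\times\R^q$. On the plane $dy^\alpha=\sum_l z^\alpha_l\,dx_l$, write one matrix entry of $\Gamma_\Pi$ as $\sum_j\ell_j(z)\,dx_j$. Closedness on all graphs means that
$$\sum_{\alpha,l}\Big(\frac{\partial\ell_j}{\partial z^\alpha_l}\,y^\alpha_{li}-\frac{\partial\ell_i}{\partial z^\alpha_l}\,y^\alpha_{lj}\Big)=0$$
for all symmetric $(y^\alpha_{li})$. Taking $y^\alpha_{li}=v_lv_i$ for one index $\alpha$, and zero for the others, we see that every $v\ne0$ is an eigenvector of the matrix $(\partial\ell_j/\partial z_l^\alpha)_{j,l}$. Thus $\partial\ell_j/\partial z^\alpha_l=\rho_\alpha(z)\delta_{jl}$. For each $j$, the function $\ell_j$, and hence $\rho_\alpha$, depends only on $(z_j^1,\dots,z_j^q)$. As $p\ge2$, the $\rho_\alpha$ are constant, and
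$$\sum_j\ell_j(z)\,dx_j=\sum_j\ell_j(0)\,dx_j+\sum_\alpha\rho_\alpha\,dy^\alpha .$$
So, locally on $\Gr$, $\Gamma_\Pi$ is the restriction of a single linear map $\Gamma$. This map is unique, since an open set of planes spans $\R^n$. As $\Gr$ is connected, $\Gamma$ is the same everywhere, and it is $K$-equivariant.

For an adapted solution we now have $d_A\omega=\Gamma(d_A\theta)$. So (\ref{S1})--(\ref{S3}) give
$$R_U(a,b)=\Phi_\Pi(a,b)+[\Gamma(a),\Gamma(b)]-\Gamma\big(\Gamma(a)b-\Gamma(b)a\big),\qquad a,b\in\Pi .$$
By the same passage to the limit, this holds with $U=u$ for every $\Pi$. Hence all the $\Phi_\Pi$ are restrictions of one linear map $\Phi$ on $\Lambda^2\R^n$. Any two vectors lie in some $\Pi$, so $\Phi$ is $\lik$-valued and $K$-equivariant.
\end{proof}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Theorem \ref{thm1} shows that $ii)$ implies $i)$. Assume $i)$, and let $\Gamma$, $\Phi$ and $R^0$ be as in Proposition \ref{tensor}.

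{\it Step 1: a frame in which the curvature stays constant.} We transport frames along a piecewise smooth curve $c$ of $N$ by the equation
\begin{equation}\label{transport}
\nabla^N_tU=U\,\Gamma(U^{-1}c').
\end{equation}
Solutions exist along the whole curve, since $\SO(n)$ is compact. The equation is linear in $c'$. So the transport is invariant under reparametrization, is undone by the reversed curve, and depends continuously on $U(0)$ and on $c\in W^{1,1}$, by Gronwall's lemma. It also commutes with the right action of $K$.

For a curve $c$ starting at $o$, let $\mathcal Z_c$ be the compact set of direct orthonormal frames at $o$ whose transport satisfies $R_{U(t)}=R^0$ for all $t$. We claim that $\mathcal Z_c\neq\emptyset$. Apply Lemma \ref{flex} with $\beta_m=0$ and with $(t_m,\Pi_m)$ dense in the bundle of oriented $p$-planes along $c$. Take adapted solutions $(A_k,U_k)$, in a gauge such that $A_k(\gamma_k')=0$. Then $U_k\circ\gamma_k$ solves (\ref{transport}) along $c_k$, so a subsequence converges uniformly to a solution $U$ along $c$. By Proposition \ref{tensor}, $R_{U(t_m)}(a,b)=R^0(a,b)$ for $a,b\in U(t_m)^{-1}\Pi_m$. By density, $R_{U(t)}=R^0$ for all $t$, which proves the claim.

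Given curves $c^1,\dots,c^l$ starting at $o$, let $c$ run through each of them forth and back in turn. Then $\mathcal Z_c\subset\mathcal Z_{c^1}\cap\dots\cap\mathcal Z_{c^l}$. By compactness, some frame $u$ belongs to all the $\mathcal Z_c$.

{\it Step 2: a $K$-structure on $N$.} Let $\vartheta$ and $\varpi$ be the solder form and the Levi-Civita form of the frame bundle $\SO(N)$. For $a\in\R^n$, let $X_a$ be the vector field with $\vartheta(X_a)=a$ and $\varpi(X_a)=\Gamma(a)$. For $w\in\lik$, let $w^*$ be the fundamental vector field. These fields span a $K$-invariant distribution $\mathcal D$, and they are complete because $N$ is. The curves tangent to $\mathcal D$ are the curves $U(t)h(t)$, where $U$ solves (\ref{transport}) and $h(t)\in K$.

Let $Q$ be the set of frames joined to $u$ by piecewise smooth curves tangent to $\mathcal D$. By the orbit theorem \cite{Su}, $Q$ is an immersed submanifold whose tangent spaces contain $\mathcal D$. By the choice of $u$ and the $K$-invariance of $R^0$, we have $R_U=R^0$ on $Q$. The structure equations $d\vartheta+\varpi\wedge\vartheta=0$ and $d\varpi+\varpi\wedge\varpi=R_U(\vartheta,\vartheta)$ then give, on $Q$,
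\begin{equation}\label{brackets}
[X_a,X_b]=X_{\Gamma(a)b-\Gamma(b)a}-\Phi(a,b)^*,\qquad[w^*,X_a]=X_{wa}.
\end{equation}
So $\mathcal D$ is involutive on $Q$, and by its definition $Q$ is a single leaf. Therefore $Q/K\to N$ is a local diffeomorphism. By (\ref{transport}), every geodesic of $N$ lifts to $Q/K$ from any initial point, so the pulled back metric is complete and this map is a covering. Since $N$ is simply connected, $Q$ is a principal $K$-subbundle of $\SO(N)$.

{\it Step 3: the group.} The $X_a$ are the standard horizontal fields of a connection on $Q$. This connection is complete, and by (\ref{brackets}) its torsion and curvature have constant components on $Q$. On a simply connected manifold with a complete linear connection whose torsion and curvature are parallel, every isomorphism between tangent spaces which preserves these two tensors is the differential of a unique affine automorphism \cite[Chapter VI, Theorem 7.8]{KN}. So any frame of $Q$ is sent to any other by an affine automorphism. Such a map preserves $Q$, and is thus an isometry.

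Hence the group $G$ of isometries of $N$ which preserve $Q$ acts simply transitively on $Q$. It is closed, connected and transitive on $N$, with isotropy group $K$ in the frame $u$. Under the identification $G\simeq Q$, the fields $w^*$ and $X_a$ are the left invariant fields. We obtain a $K$-invariant decomposition $\lig=\lik\oplus\R^n$ in which, by (\ref{brackets}),
$$[a,b]_{\lm}=\Gamma(a)b-\Gamma(b)a,\qquad[a,b]_{\lik}=-\Phi(a,b).$$
By (\ref{Gamma}) and Proposition \ref{tensor}, $(K,V,\Phi)$ is the Dirac system of this presentation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Statement $i)$ follows from Theorems \ref{thm1} and \ref{thm2} with $p=2$ and $K=\{1\}$.

For $ii)$, every simply connected homogeneous $3$-manifold other than $\Ss^2(\kappa)\times\R$ is isometric to a metric Lie group \cite[Theorem 2.4]{MP}. On the other hand, $\Ss^2\times\R$ is not diffeomorphic to a Lie group, since its second homotopy group is not zero.

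We prove $iii)$. By Theorem \ref{thm2}, such an equation would be (\ref{dirac}) for a flat metric Lie algebra $\lig$. By \cite[Theorem 1.5]{Mi}, $\lig$ is the orthogonal sum of an abelian subalgebra $\mathfrak b$ and an abelian ideal $\mathfrak u$, and $\ad b$ is skew-symmetric for $b\in\mathfrak b$. Thus $\Gamma(a)=\ad a_{\mathfrak b}$. We may assume $\dim\mathfrak u\ge2$, since otherwise $\lig$ is abelian and we can take $\mathfrak u=\lig$.

Let $M=Sol_3\times\R^{p-3}$, where $Sol_3$ has the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$. Let $E$ be trivial and flat, and let $H=0$. Complete $e_1=e^{-z}\partial_x$, $e_2=e^z\partial_y$, $e_3=\partial_z$ to a frame of $W$ by parallel frames of $\R^{p-3}$ and $E$, and let $\nabla^0$ be the connection for which this frame is parallel. The nonzero components of $C=\nabla^W-\nabla^0$ are
$$C(e_1)e_1=-e_3,\quad C(e_1)e_3=e_1,\quad C(e_2)e_2=e_3,\quad C(e_2)e_3=-e_2,$$
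so $C\in\mathcal C(TM)$. Choose an orientation preserving $\nabla^0$-parallel isometry $\iota:W\to M\times\lig$ which sends $e_1$ and $e_2$ into $\mathfrak u$. The $\mathfrak b$-component of $\iota_{|TM}$ is then exact, say $dw$ with $w:M\to\mathfrak b$. Define $\varphi$ by $u_\varphi^{-1}=e^{-\ad w}\circ\iota$. In this frame $\nablab=d+\ad(dw)$, that is, $\nablab=\nabla^0=\nabla^W-C$. By Proposition \ref{defect}, $\varphi$ solves (\ref{dirac}) with $H=0$.

However, $M$ has no minimal isometric immersion into a Euclidean space. For such an immersion, $\mathrm{Ric}(X,X)=-\sum_j|B(X,e_j)|^2$. Here $\mathrm{Ric}(e_i,e_i)=0$ for $i\ne3$, so $B(e_i,\cdot)=0$ for $i\neq3$, and minimality forces $B=0$. This contradicts $\mathrm{Ric}(e_3,e_3)=-2$.
\end{proof}

\begin{rem}
The range $2\le p\le n-1$ in Theorem \ref{thm2} cannot be enlarged. Take $K=\{1\}$ and $V=0$. For $p=1$, a parallel frame gives a solution along every arc of every $N$. For $p=n=3$, let $N$ be the product of Enneper's surface with a line. It is a minimal hypersurface of $\R^4$, so a parallel half-spinor of $\R^4$ restricts to a harmonic spinor of norm one on $N$, although $N$ is not homogeneous.
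\end{rem}

\begin{rem}
For $p\ge3$, Theorem \ref{thm3} shows that the inequality (\ref{scal}) is needed in general. We do not determine the particular presentations $G/K$ for which it follows from the other two equations.
\end{rem}

\end{document}
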